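\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Yoneda Structures from KZ Doctrines by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Walker's theorem that a locally
fully faithful KZ doctrine, together with the admissible maps of Bunge
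and Funk, satisfies every axiom of a Yoneda structure other than the
right ideal property. Both non-trivial extension axioms are obtained from
one elementary cancellation property of left extensions.
\end{abstract}

\maketitle

\section{Introduction}

The Yoneda embedding has been axiomatized in two ways. The KZ doctrines of
Kock \cite{kock} and Z\"oberlein \cite{zoberlein} treat it as the unit
$y_\A\colon\A\to P\A$ of a free cocompletion, so that the basic operation
is extension along $y_\A$. The Yoneda structures of Street and Walters
\cite{sw} start instead from the functors $\B(L-,-)\colon\B\to P\A$, which
are extensions of $y_\A$ along suitable maps $L\colon\A\to\B$, called
admissible.

Bunge and Funk \cite{bf} call a map $L$ admissible for a KZ doctrine when
$PL$ has a right adjoint $\res_L$. Walker \cite[Theorem 18]{walker} proved
that if the units are fully faithful, then the composites
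$R_L=\res_L\,y_\B$ satisfy the axioms of Street and Walters, except that
the admissible maps need not form a right ideal. For the use and context of
this theorem see \cite{walkerdist,dll,am}.

The difficulty lies in the axioms which assert that certain maps are left
extensions. Building on \cite{bf}, Walker first shows that $\res_L$ is a
homomorphism of $P$-algebras \cite[Proposition 15]{walker}. To do so he
applies the pseudofunctor $P$ to a pseudonaturality square of $y$, passes
to right adjoints using $P^2L\dashv P\res_L$ and $Py\dashv\mu$, where $\mu$
is the multiplication, and then appeals to the comparison between KZ
pseudomonads and left extensions \cite[Theorem 4.2]{mw}. The extension
axioms are deduced from this.

We show that this step can be left out. By adjointness alone, $\res_L$ is a
left extension of $y_\A$ along $y_\B L$, and it turns out that $y_\B$ may
simply be cancelled (Lemma \ref{lem:cancel}). The same two moves prove the
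axiom on composites, so we make them only once (Proposition
\ref{prop:extend}). This argument involves no pseudofunctoriality, no
multiplication and no algebras. It does not even use the axiom that
extensions along units respect one another, which is needed only for the
routine check that units and composites are admissible. The resulting proof
of Walker's theorem, Theorem \ref{thm:main} below, is carried out from the
definitions and relies on no cited result.

\section{Background}

In this section we fix notation and recall the two structures to be
compared. We work in a 2-category $\mathscr{C}$. Juxtaposition denotes
composition of 1-cells and whiskering, $\circ$ denotes vertical composition,
and $[M,N]$ is the set of 2-cells $M\to N$. A 1-cell $Y$ is \emph{fully
faithful} if whiskering $[M,N]\to[YM,YN]$ is always bijective. Recall that
an adjunction $F\dashv U$ with unit $\eta$ gives bijections
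\begin{align}
[TU,N]&\longrightarrow[T,NF], & \sigma&\longmapsto\sigma F\circ T\eta,
\label{eq:adj1}\\
[FV,N]&\longrightarrow[V,UN], & \sigma&\longmapsto U\sigma\circ\eta V,
\label{eq:adj2}
\end{align}
whenever the composites are defined.

\begin{defn}
Consider a 2-cell
\[
\xymatrix@=1em{
\B\ar[rr]^{E} & & \X\ar@{}[ld]|-{\stackrel{\theta}{\Longleftarrow}}\\
 & \; & \\
 & & \A\ar[uu]_{H}\ar[uull]^{J}}
\]
that is, $\theta\colon H\to EJ$. The pair $(E,\theta)$ is a \emph{left
extension} of $H$ along $J$ if
\[
[E,N]\longrightarrow[H,NJ],\qquad\sigma\longmapsto\sigma J\circ\theta
\]
is bijective for all $N\colon\B\to\X$. The pair $(J,\theta)$ is an
\emph{absolute left lifting} of $H$ through $E$ if
\[
[JW,V]\longrightarrow[HW,EV],\qquad\delta\longmapsto E\delta\circ\theta W
\]
is bijective for all $W\colon\D\to\A$ and $V\colon\D\to\B$.
\end{defn}

Like Walker, we use the presentation of KZ doctrines due to Marmolejo and
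Wood.

\begin{defn}[{\cite[Definition 3.1]{mw}}]
A \emph{KZ doctrine} $(P,y)$ on $\mathscr{C}$ assigns to each object $\A$ a
1-cell $y_\A\colon\A\to P\A$, and to each 1-cell $F\colon\A\to P\B$ a left
extension $(\overline{F},c_F)$ of $F$ along $y_\A$ with $c_F$ invertible,
in such a way that:
\begin{enumerate}
\item[(K1)] $(\overline{y_\A},c_{y_\A})=(\id_{P\A},\id)$;
\item[(K2)] for $F\colon\A\to P\B$ and $G\colon\B\to P\C$, the pair
$(\overline{G}\,\overline{F},\overline{G}c_F)$ is a left extension of
$\overline{G}F$ along $y_\A$.
\end{enumerate}
It is \emph{locally fully faithful} if every $y_\A$ is fully faithful.
\end{defn}

For $L\colon\A\to\B$ we put $PL:=\overline{y_\B L}$, and we write
$y_L\colon(PL)y_\A\to y_\B L$ for the inverse of $c_{y_\B L}$.

\begin{defn}[\cite{sw}, as stated in \cite{walker}]
The data of a \emph{Yoneda structure} on $\mathscr{C}$ are as follows.
\begin{enumerate}
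\item A class of 1-cells, called \emph{admissible}, with the \emph{right
ideal property}: if $L$ is admissible then so is every composite $LF$. An
object is called admissible if its identity is.
\item An admissible 1-cell $y_\A\colon\A\to P\A$ for each admissible $\A$.
\item A 1-cell $R_L\colon\B\to P\A$ and a 2-cell
$\varphi_L\colon y_\A\to R_LL$ for each admissible $L\colon\A\to\B$ with
admissible domain.
\end{enumerate}
The axioms, for admissible objects $\A$ and admissible $L\colon\A\to\B$,
are:
\begin{enumerate}
\item[(Y1)] $(L,\varphi_L)$ is an absolute left lifting of $y_\A$ through
$R_L$, and $(R_L,\varphi_L)$ is a left extension of $y_\A$ along $L$;
\item[(Y2)] $(\id_{P\A},\id)$ is a left extension of $y_\A$ along $y_\A$;
\item[(Y3)] if $\B$ and $K\colon\B\to\C$ are also admissible, then
\[
\bigl(R_{y_\B L}R_K,\ R_{y_\B L}\varphi_KL\circ\varphi_{y_\B L}\bigr)
\]
is a left extension of $y_\A$ along $KL$.
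\end{enumerate}
\end{defn}

\section{Extending along Admissible Maps}

From now on $(P,y)$ is a KZ doctrine on $\mathscr{C}$. Nothing in this
section requires it to be locally fully faithful.

\begin{defn}[\cite{bf}, {\cite[Remark 16]{walker}}]\label{def:adm}
A 1-cell $L\colon\A\to\B$ is \emph{$P$-admissible} if $PL$ has a right
adjoint. For each such $L$ we choose any adjunction $PL\dashv\res_L$, with
unit $\eta_L$, and set
\[
R_L:=\res_L\,y_\B,\qquad
\varphi_L:=\res_L\,y_L\circ\eta_L\,y_\A\ \colon\ y_\A\to R_LL.
\]
\end{defn}

An object $\X$ is \emph{Kan injective} with respect to
$Y\colon\B\to\B'$ if every 1-cell $\B\to\X$ has a left extension along $Y$
whose 2-cell is invertible \cite{dls}. By the definition of a KZ doctrine,
each $P\A$ is Kan injective with respect to each $y_\B$. Our one tool is the
following.

\begin{lem}[Cancellation]\label{lem:cancel}
Let $\X$ be Kan injective with respect to $Y\colon\B\to\B'$. If
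$(E,\theta)$ is a left extension of $H\colon\A\to\X$ along a composite
$YJ$, then $(EY,\theta)$ is a left extension of $H$ along $J$.
\end{lem}

\begin{proof}
For $N\colon\B'\to\X$ consider the maps
\[
[E,N]\xrightarrow{\ u\ }[EY,NY]\xrightarrow{\ v\ }[H,NYJ],
\qquad u(\sigma)=\sigma Y,\quad v(\alpha)=\alpha J\circ\theta.
\]
Every 1-cell $\B\to\X$ is isomorphic to one of the form $NY$, so our task
is to show that $v$ is bijective. As $vu$ is bijective by hypothesis, it
suffices to show that $u$ is surjective.

Let $(S,c)$ be a left extension of $EY$ along $Y$ with $c$ invertible. The
universal properties of $S$ and of $E$ give 2-cells $\kappa\colon S\to E$
and $\lambda\colon E\to S$ with
\[
\kappa Y\circ c=\id,\qquad\lambda YJ\circ\theta=cJ\circ\theta.
\]
Then $(\kappa\circ\lambda)YJ\circ\theta=\theta$, so
$\kappa\circ\lambda=\id_E$. Since $\kappa Y=c^{-1}$, it follows that
$\lambda Y=c$. Now any $\alpha\colon EY\to NY$ is $\beta Y\circ c$ for some
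$\beta\colon S\to N$, and hence $\alpha=u(\beta\circ\lambda)$.
\end{proof}

\begin{rem}
We claim no novelty for Lemma \ref{lem:cancel} as a piece of general
category theory. Its proof adapts the familiar retract argument by which a
coreflective subcategory contains the initial object. There is a
well-known counterpart for pointwise Kan extensions, with $Y$ fully
faithful; see \cite[Tag 02YM]{kerodon} for the dual statement. It should be
distinguished from the pasting lemma (the dual of
\cite[Proposition 1]{sw}), which starts from a given left extension along
$J$. Here the existence of that extension is part of the conclusion.
\end{rem}

\begin{prop}\label{prop:extend}
Let $K\colon\B\to\C$ be $P$-admissible, let $\X$ be Kan injective with
respect to $y_\C$, and let $J\colon\A\to\B$ be any 1-cell. If $(T,\theta)$
is a left extension of $H\colon\A\to\X$ along $y_\B J$, then the pasting
$\psi:=T\varphi_KJ\circ\theta$ of
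\[
\xymatrix@=1em{
\X & & P\B\ar[ll]_{T}\ar@{}[lldd]|-{\stackrel{\theta}{\Longrightarrow}}
\ar@{}[rd]|-{\stackrel{\varphi_K}{\Longrightarrow}} & & \C\ar[ll]_{R_K}\\
 & \; & & \; & \\
\A\ar[uu]^{H}\ar[rr]_{J} & & \B\ar[uu]^{y_\B}\ar[uurr]_{K} & & }
\]
makes $(TR_K,\psi)$ a left extension of $H$ along $KJ$.
\end{prop}

\begin{proof}
For $N\colon P\C\to\X$ we have bijections
\begin{align*}
[T\res_K,\,N]
&\cong[T,\,N(PK)] && \text{by \eqref{eq:adj1}}\\
&\cong[H,\,N(PK)y_\B J] && \text{as $(T,\theta)$ is a left extension}\\
&\cong[H,\,Ny_\C KJ] && \text{as $y_K$ is invertible.}
\end{align*}
Their composite sends $\sigma$ to
\[
Ny_KJ\circ\sigma(PK)y_\B J\circ T\eta_Ky_\B J\circ\theta
\;=\;\sigma y_\C KJ\circ\psi,
\]
where the equality is the interchange law for $\sigma$ and $y_K$. Thus
$(T\res_K,\psi)$ is a left extension of $H$ along $y_\C KJ$. Now cancel
$y_\C$ by Lemma \ref{lem:cancel}.
\end{proof}

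It remains to see that there are enough $P$-admissible maps. These facts are
standard \cite{bf,marmolejo,mw}, and we verify them only to keep the proof
self-contained.

\begin{lem}\label{lem:closure}
The $P$-admissible maps are closed under composition, and include all
identities and all units $y_\A$.
\end{lem}

\begin{proof}
By (K1) we have $P\id_\A=\id_{P\A}$. For $L\colon\A\to\B$ and
$K\colon\B\to\C$, axiom (K2) makes $(PK)(PL)$ a left extension of
$(PK)y_\B L\cong y_\C KL$ along $y_\A$. Hence $P(KL)\cong(PK)(PL)$, and this
has a right adjoint if $PK$ and $PL$ do.

For the units, write $y=y_\A$ and $z=y_{P\A}$. Let $(F,c)$ be the chosen
extension of $zy$ along $y$, so that $F=Py$, and let $(\mu,m)$ be the chosen
extension of $\id_{P\A}$ along $z$. Using (K1) for $\eta$, the universal
property of $F$ for $\tau$, and (K2) for $\varepsilon$, define
$\eta\colon\id\to\mu F$, $\tau\colon F\to z$ and
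$\varepsilon\colon F\mu\to\id$ by
\[
\eta y=\mu c\circ my,\qquad\tau y=c^{-1},\qquad\varepsilon z\circ Fm=\tau.
\]
Then $(\mu\tau\circ\eta)y=my$, so $\mu\tau\circ\eta=m$ by (K1). By
interchange,
\begin{align*}
(\varepsilon F\circ F\eta)y
&=c\circ(\varepsilon z\circ Fm)y=c\circ\tau y=\id,\\
(\mu\varepsilon\circ\eta\mu)z\circ m
&=\mu(\varepsilon z\circ Fm)\circ\eta=\mu\tau\circ\eta=m.
\end{align*}
The universal properties of $F$ and $\mu$ turn these into the triangle
identities, so $Py\dashv\mu$.
\end{proof}

\section{From KZ Doctrines to Yoneda Structures}

We can now prove Walker's theorem. The verification of the lifting property
is his. The two extension properties are instances of Proposition
\ref{prop:extend}.

\begin{thm}[{Walker \cite[Theorem 18]{walker}}]\label{thm:main}
Let $(P,y)$ be a locally fully faithful KZ doctrine on a 2-category
$\mathscr{C}$. Take the admissible maps to be the $P$-admissible ones, with
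$(R_L,\varphi_L)$ as in Definition \ref{def:adm}. Then the admissible maps
are closed under composition, and all requirements of a Yoneda structure are
met, with the possible exception of the right ideal property.
\end{thm}

\begin{proof}
By Lemma \ref{lem:closure}, admissible maps compose, and every object and
every $y_\A$ is admissible. Axiom (Y2) holds by (K1). Let $L\colon\A\to\B$
be admissible. Three things remain.

\emph{(1) The lifting in} (Y1). For $W\colon\D\to\A$ and $V\colon\D\to\B$
we have bijections
\begin{align*}
[LW,\,V]
&\cong[y_\B LW,\,y_\B V] && \text{as $y_\B$ is fully faithful}\\
&\cong[(PL)y_\A W,\,y_\B V] && \text{as $y_L$ is invertible}\\
&\cong[y_\A W,\,R_LV] && \text{by \eqref{eq:adj2},}
\end{align*}
whose composite sends $\delta$ to
$\res_L(y_\B\delta\circ y_LW)\circ\eta_Ly_\A W=R_L\delta\circ\varphi_LW$.

\emph{(2) The extension in} (Y1). Apply Proposition \ref{prop:extend} with
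$K=L$, $J=\id_\A$, $H=y_\A$ and $(T,\theta)=(\id_{P\A},\id)$. The last of
these is a left extension by (K1).

\emph{(3) Axiom} (Y3). The composite $y_\B L$ is admissible, so by step (2)
the pair $(R_{y_\B L},\varphi_{y_\B L})$ is a left extension of $y_\A$ along
$y_\B L$. Apply Proposition \ref{prop:extend} to this pair, with $J=L$ and
$H=y_\A$.
\end{proof}

\begin{rem}
Full faithfulness entered only through the first bijection of step (1). The
other two bijections there hold for any KZ doctrine, so taking $L$ to be an
identity shows that the hypothesis is also necessary. The right ideal
property can indeed fail: as observed in \cite{walker}, for the identity
doctrine it would force every 1-cell to be a left adjoint.
\end{rem}

\begin{rem}
The facts about $\res_L$ on which the earlier proof rests now come as
by-products. In step (2), the proof of Proposition \ref{prop:extend} shows
that $(\res_L,\varphi_L)$ is a left extension of $y_\A$ along $y_\B L$. It
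may therefore replace $(R_{y_\B L},\varphi_{y_\B L})$ in step (3), which
gives (Y3) in the form displayed in \cite{walker}. Moreover, the map $u$ of
Lemma \ref{lem:cancel} is bijective, so $(\res_L,\id)$ is a left extension
of $R_L$ along $y_\B$. This is Part 1 of the proof of
\cite[Proposition 15]{walker}. Part 2 of that proof, on extensions into
$P$-cocomplete objects, is the case $J=\id$ of Proposition
\ref{prop:extend}, since such objects are by definition Kan injective with
respect to the units.
\end{rem}

\section{Future Work}

Lemma \ref{lem:cancel} and Proposition \ref{prop:extend} never apply $P$
twice. They may therefore be of use for the lax idempotent relative
pseudomonads of \cite{fghw}, where $P$ cannot be iterated. In that setting
Definition \ref{def:adm} does not apply to the units themselves, and a
suitable replacement would have to be found first.

\end{document}
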